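\documentclass[onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{assumption}{Assumption}[section]
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{lemmaA}{Lemma}
\renewcommand{\thelemmaA}{A\arabic{lemmaA}}
\newtheorem*{remark}{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title{Sharp Error Exponents for Recursive Particle Maximum Likelihood Estimation in Non-Linear State-Space Models}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Recursive maximum likelihood estimation with $N$ particles relies on a gradient estimator whose bias is of order $1/N$. For real-analytic, strongly mixing models, Tadi\'c and Doucet proved that the gradient of the log-likelihood rate at the estimates is eventually $O(N^{-1/2})$. We improve this to $O(N^{-\min\{1,2\gamma/3\}})$, where $\gamma\in(1,2]$ is a \L ojasiewicz exponent. We also show that the natural rate $1/N$ can fail: if the parameter dimension $d$ is at least three, $2/3$ is the best exponent valid for all analytic models. For $p$-times differentiable models with $p>d\geq3$, the best exponent is $\frac23\min\{\frac{p-d+1}{p},\frac{p-d}{p-2}\}$, whereas the known one is $\frac{p-d}{2(p-1)}$.
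\end{abstract}

\section{Introduction}

A state-space model represents a time series as a noisy observation of a hidden Markov chain. When the data record is long, the parameter of such a model is best estimated online, by stochastic gradient ascent on the log-likelihood rate $l(\theta)$. The gradient depends on the optimal filter and its derivative, which are rarely available in closed form. Poyiadjis, Doucet and Singh \cite{pds} approximate both with $N$ particles. Their approximation is stable in time \cite{dds}, but has a bias of order $1/N$ \cite{tdbias} which decreasing step-sizes do not remove.

The effect of this bias on the estimates $\theta_n\in\R^d$ was quantified by Tadi\'c and Doucet \cite[Theorem II.1]{td}. They bound $\limsup_n\|\nabla l(\theta_n)\|$ by $O(N^{-1/2})$ for analytic models, and by $O(N^{-q/2})$ for $p$-times differentiable models, where $q=(p-d)/(p-1)$. In the latter case, they bound the asymptotic oscillation of $l(\theta_n)$ by $O(N^{-q})$. These rates come from their general theory of biased gradient search \cite{td17}. Bolte, Le, Moulines and Pauwels \cite{blmp} obtain related estimates for nonsmooth semialgebraic objectives, with exponents depending on the objective. We know of no sharper rates for this algorithm under the assumptions of \cite{td}, and of no lower bounds.

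At a non-degenerate maximum the error is $O(1/N)$, and one might expect the gradient to be of this order in general. We show that it need not be, and we identify the correct exponents for $d\geq3$. The algorithm and the assumptions are those of \cite{td}. Two observations lead to the better upper bounds. First, a gradient of size $G$ persists long enough to change $l$ by an amount of order $G^{3/2}$, while \cite{td,td17} use $G^2$. Second, the leading term of the particle bias is Lipschitz continuous in $\theta$. Locally, it can thus be absorbed into the objective, which allows us to go below the bound $N^{-q}$ given by Yomdin's theorem. The lower bounds come from models in which the bias drives the estimates around a cycle.

Section \ref{s2} states the main results, and Section \ref{s3} introduces the models used for the lower bounds. The proofs occupy Sections \ref{s4} -- \ref{s7} and two appendices.

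\section{Main Results}\label{s2}

\subsection{State-Space Models and Parameter Estimation}

The true system $\{(X_n,Y_n)\}_{n\geq0}$ takes values in a product ${\cal X}\times{\cal Y}$ of Euclidean Borel sets. The states $X_n$ form a Markov chain with kernel $P$. Given the states, the observations are independent, and $Y_n$ is drawn from a fixed kernel evaluated at $X_n$.

The candidate models are indexed by an open set $\Theta\subseteq\R^d$. They have transition densities $p_\theta(x'|x)$ and observation densities $q_\theta(y|x)$ with respect to measures $\mu$ and $\nu$. The true system need not be one of them. With $q^n_\theta$ denoting the density of $n$ consecutive observations under the candidate model, we put
\[
l(\theta)=\lim_{n\to\infty}\frac1nE\log q_\theta^n(Y_{1:n}),\qquad {\cal S}=\{\theta\in\Theta:\nabla l(\theta)=0\}.
\]

\subsection{Recursive Maximum Likelihood Algorithm}

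Let $r_\theta(x'|y,x)=p_\theta(x'|x)q_\theta(y|x)$. The algorithm of \cite{pds} draws $\hat X_{n+1,1},\dots,\hat X_{n+1,N}$ independently from the density proportional to $\sum_jr_{\theta_n}(\cdot|Y_n,\hat X_{n,j})$. It then sets
\begin{align}
W_{n+1,i}&=\frac{\sum_j(r_{ij}W_{n,j}+\nabla r_{ij})}{\sum_jr_{ij}},\label{algW}\\
\theta_{n+1}&=\theta_n+\alpha_n\left(\frac{\sum_i(q_iW_{n+1,i}+\nabla q_i)}{\sum_iq_i}-\frac1N\sum_iW_{n+1,i}\right).\label{alg}
\end{align}
Here $r_{ij}=r_\theta(\hat X_{n+1,i}|Y_n,\hat X_{n,j})$, $q_i=q_\theta(Y_{n+1}|\hat X_{n+1,i})$ and their gradients are evaluated at $\theta=\theta_n$. The step-sizes $\alpha_n$ are positive, and the initial conditions are independent of the true system.

\subsection{Convergence Results}

We use the assumptions of \cite{td}. All bounds in them are uniform in $x,x',y$ and in $\theta$ belonging to any given compact subset of $\Theta$.

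\begin{assumption}\label{a1}
$\sum\alpha_n=\infty$, $\sum\alpha_n^2<\infty$ and $\sum|\alpha_n-\alpha_{n+1}|<\infty$.
\end{assumption}
\begin{assumption}\label{a2}
The kernel $P$ is uniformly ergodic.
\end{assumption}
\begin{assumption}\label{a3}
$p_\theta$ and $q_\theta$ are bounded above and bounded away from zero.
\end{assumption}
\begin{assumption}\label{a4}
$p_\theta$, $q_\theta$ and their gradients are bounded and Lipschitz continuous in $\theta$.
\end{assumption}
\begin{assumption}\label{a5}
$p_\theta$ and $q_\theta$ have bounded derivatives in $\theta$ up to order $p$, where $p>d$.
\end{assumption}
\begin{assumption}\label{a6}
$p_\theta$ and $q_\theta$ have bounded analytic continuations in $\theta$ to a complex neighborhood of each compact subset of $\Theta$.
\end{assumption}

Under Assumptions \ref{a2} -- \ref{a4}, $l$ exists and $\nabla l$ is locally Lipschitz continuous. If Assumption \ref{a6} also holds, $l$ is real-analytic \cite[Lemma VI.2]{td}.

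For a compact $Q\subset\Theta$, let $\Lambda_Q$ be the event that $\theta_n\in Q$ for all large $n$. We measure the error by
\[
G_N=\limsup_{n\to\infty}\|\nabla l(\theta_n)\|,\qquad
\Delta_N=\limsup_{n\to\infty}l(\theta_n)-\liminf_{n\to\infty}l(\theta_n).
\]
We call $\gamma\in(1,2]$ a \L ojasiewicz exponent for $Q$ if each $\theta^*\in{\cal S}\cap Q$ has a neighborhood on which $|l(\theta)-l(\theta^*)|\leq M\|\nabla l(\theta)\|^\gamma$ for some $M$. When $l$ is analytic, such a $\gamma$ exists by the \L ojasiewicz gradient inequality \cite{bm}. For $p\geq3$, let
\[
q_*=\min\left\{\frac{p-d+1}{p},\frac{p-d}{p-2}\right\},\qquad
\omega(\eps)=\begin{cases}\eps^{q_*},&p\neq2d-2,\\ \eps^{q_*}\log(1/\eps),&p=2d-2.\end{cases}
\]
Note that $q_*>q$ whenever $p>d\geq2$.

\begin{theorem}\label{t1}
Let Assumptions \ref{a1} -- \ref{a4} hold, and let $Q\subset\Theta$ be compact. In each of the two cases below, there are $L_Q,N_Q<\infty$ such that the stated bounds hold almost surely on $\Lambda_Q$ for all $N\geq N_Q$.

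(i) If Assumption \ref{a5} holds with $p\geq3$, then
\[
G_N\leq L_Q\,\omega(1/N)^{2/3},\qquad\Delta_N\leq L_Q\,\omega(1/N).
\]

(ii) If Assumption \ref{a6} holds and $\gamma$ is a \L ojasiewicz exponent for $Q$, then
\[
G_N\leq L_QN^{-\min\{1,2\gamma/3\}},\qquad
\Delta_N+\limsup_{n\to\infty}\dist(l(\theta_n),l({\cal S}))\leq L_QN^{-\gamma}.
\]
In both cases,
\begin{equation}\label{GD}
G_N\leq L_Q\big(N^{-1}+\Delta_N^{2/3}\big).
\end{equation}
\end{theorem}

Thus every analytic model has $G_N=o(N^{-2/3})$, and $G_N=O(1/N)$ if $\gamma\geq3/2$. If moreover $\dist(\theta,{\cal S})\leq M\|\nabla l(\theta)\|^r$ on $Q$, then $\limsup_n\dist(\theta_n,{\cal S})=O(N^{-r\min\{1,2\gamma/3\}})$. The only case of Assumption \ref{a5} not covered above is $p=2$, $d=1$. There the rate is $1/N$ (see the remark in Section \ref{s7}).

\begin{theorem}\label{t2}
Let $d\geq3$. Suppose that Assumption \ref{a1} holds and that the law of $\theta_0$ has full support in $\Theta=\R^d$.

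(i) For each $p>d$, there are a model satisfying Assumptions \ref{a2} -- \ref{a5} and a compact set $Q$ with the following property. For every $\delta>0$ and infinitely many $N$,
\[
P\big(\Lambda_Q\cap\{G_N\geq N^{-2q_*/3-\delta}\}\big)>0.
\]

(ii) For each integer $k\geq1$, there are a model satisfying Assumptions \ref{a2} -- \ref{a4} and \ref{a6}, a compact set $Q$ with \L ojasiewicz exponent $\gamma=3k/(3k-1)$, and $c>0$, such that for all large $N$,
\[
P\big(\Lambda_Q\cap\{G_N\geq cN^{-2\gamma/3}\}\big)>0.
\]
\end{theorem}

Letting $k$ grow, we see that no exponent above $2/3$ is valid for all analytic models. By (\ref{GD}), the same examples show that the exponents $q_*$ and $\gamma=3k/(3k-1)$, $k\geq2$, in the bounds on $\Delta_N$ cannot be increased.

\begin{remark}
We do not know whether the exponents are optimal for $d=2$, or whether the logarithm is needed at $p=2d-2$. The examples are misspecified models, which the assumptions allow, and better rates for well-specified models are not excluded. The mixing condition of \cite{td} is retained throughout.
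\end{remark}

\subsection{Outline of Proofs of Convergence Results}

{\em Step 1:} The mean direction of (\ref{alg}) is shown to be $\nabla l+b/N+O(N^{-3/2})$, with $b$ Lipschitz continuous (Sections \ref{s4}, \ref{s5}).

{\em Step 2:} Along a perturbed gradient flow, the gradient is bounded by the power $2/3$ of the oscillation (Lemma \ref{lgrad}).

{\em Step 3:} The oscillation is bounded by applying Yomdin's theorem at every dyadic scale, each time to a different linear tilt of $l$ (Lemma \ref{losc}).

{\em Step 4:} A three-state model is built whose log-likelihood rate and bias can be prescribed (Section \ref{s3}). They are chosen so that the bias carries the estimates along a ridge of $l$, from which they periodically slide off. For finitely smooth models, the cycle also winds along a fractal arc (Appendices 1 and 2).

Below, $C$ and $c$ are positive constants which may change from line to line. They do not depend on $N$, on time, or on the small parameters $\eps,\rho$.

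\section{Example}\label{s3}

Let $f:\R^d\to\R$ be bounded. Let $b=(b_1,b_2,0,\dots,0)$ be a vector field such that $c_j=8(1+\theta_j^2)b_j$ is bounded for $j=1,2$. In this section, $\theta_1,\theta_2$ denote coordinates. Suppose that $f$ and $b$ are of class $C^p$, $p\geq2$, or analytic.

Take ${\cal X}=\{0,1,2\}$ and ${\cal Y}=\{0,1\}$ with counting measures. Put $c_0=0$ and
\[
\pi_j=(2+\arctan\theta_j)/8\quad(j=1,2),\qquad\pi_0=1-\pi_1-\pi_2.
\]
Let $\lambda(\theta)>\max_xc_x$ be the unique root of $\sum_x\pi_x/(\lambda-c_x)=1$, and let $\beta_x=\lambda-c_x$. Then $1/20\leq\pi_x\leq\beta_x\leq C$. By the implicit function theorem, $\beta_x$ is as smooth as $b$. The candidate model is
\[
p_\theta(x'|x)=\pi_{x'}/\beta_{x'},\qquad q_\theta(1|x)=1-q_\theta(0|x)=\kappa_0e^{f(\theta)}\beta_x,
\]
where the constant $\kappa_0>0$ is small enough that $q_\theta(1|x)\leq1/2$. The true system is $X_n=0$, $Y_n=1$. Assumptions \ref{a2} -- \ref{a4} hold, and so does Assumption \ref{a5} (if $p>d$) or \ref{a6}, respectively. Clearly $l=f+\log\kappa_0$.

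\begin{lemma}\label{lreal}
In this model, (\ref{alg}) reads $\theta_{n+1}=\theta_n+\alpha_n(h_N(\theta_n)+\zeta_n)$. Here $\zeta_n$ are martingale differences, bounded while $\theta_n$ is bounded, $h_N$ is of class $C^1$, and
\[
h_N=\nabla f+b/N+O(N^{-2}).
\]
The constant in the remainder depends only on $b$. Moreover, $h_N-\nabla f$ has zero components $3,\dots,d$, and it vanishes wherever $b$ does.
\end{lemma}

\begin{proof}
The new particles $x_1,\dots,x_N$ are independent with law $p_\theta(\cdot)=\pi/\beta$. By (\ref{algW}), their weights are $\nabla\log p_\theta(x_i)$ plus a vector independent of $i$. So the bracket in (\ref{alg}) equals
\begin{equation}\label{dir}
\nabla f+\frac{\sum_i\beta_{x_i}\nabla\log\pi_{x_i}}{\sum_i\beta_{x_i}}-\frac1N\sum_i\nabla\log p_\theta(x_i).
\end{equation}
The last term has mean zero. By Lemma \ref{lratio} below, the middle term has mean $-N^{-1}\sum_x\beta_x\nabla\pi_x+O(N^{-2})$. Since $\sum_x\nabla\pi_x=0$, we have $-\sum_x\beta_x\nabla\pi_x=c_1\nabla\pi_1+c_2\nabla\pi_2=b$. The middle term has only two non-zero components. Where $b=0$, we have $\beta\equiv1$, and the last two terms of (\ref{dir}) cancel.
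\end{proof}

The next lemma is a variant of the standard fact that an attainable attractor is reached with positive probability \cite[Section 7]{benaim}. Let $O$ be non-empty, bounded and open, and let $Q$ be compact. We say that a vector field $V$ is {\em $G$-recurrent for $(f,O,Q)$} if every solution of $\dot x=V(x)$ starting in $\bar O$ is in $O$ at some positive time, and up to that time stays in the interior of $Q$ and meets a point where $\|\nabla f\|>G$.

\begin{lemma}\label{lcap}
Under the conditions of Theorem \ref{t2}, if $h_N$ is $G$-recurrent for $(f,O,Q)$, then $P(\Lambda_Q\cap\{G_N\geq G\})>0$.
\end{lemma}

\begin{proof}
With positive probability, all new particles equal $0$. Then (\ref{dir}) is $\nabla g$, where $g=f+\log\beta_0$ is bounded. The continuous map $\theta\mapsto\theta+\alpha\nabla g(\theta)$ is onto, because a minimizer of $\|\theta-\theta'\|^2/2+\alpha g(\theta)$ is mapped to $\theta'$. By induction, every $\theta_n$ has full support.

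Since $\bar O$ is compact, the return times can be taken from a finite set, and the three required properties persist for all curves within a fixed distance $\eta>0$ of the solutions. Given $\eta'>0$, Doob's inequality shows that, for large $n_0$,
\[
\sup_{n\geq n_0}\Big\|\sum_{i=n_0}^n\alpha_i\zeta_iI_{\{\theta_i\in Q\}}\Big\|\leq\eta'
\]
with conditional probability at least $1/2$ given $\theta_{n_0}$. Suppose that this occurs and that $\theta_{n_0}\in O$. If $\eta'$ is small and $n_0$ is large, Gronwall's inequality shows that the iterates follow the solution from $\theta_{n_0}$ within $\eta$ until its return time. So they stay in $Q$, meet $\{\|\nabla f\|>G\}$ and return to $O$. The same argument then applies again, indefinitely.
\end{proof}

\section{Results Related to Optimal Filter and Log-Likelihood Rate}\label{s4}

Fix $x_0\in{\cal X}$, a horizon $T$ and the observations. Write $r_k(x,x')=r_\theta(x'|Y_k,x)$ and $q_k(x)=q_\theta(Y_k|x)$. The backward and forward functions are
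\begin{align*}
L_T&=1,&L_k(x)&=\int r_k(x,x')L_{k+1}(x')\mu(dx'),\\
F_1&=r_0(x_0,\cdot),&F_{k+1}(x')&=\int F_k(x)r_k(x,x')\mu(dx).
\end{align*}
We write $\osc u=\sup_{x,x'}\|u(x)-u(x')\|$. Assumption \ref{a3} implies that $\mu$ is finite.

\begin{lemma}\label{lfb}
Let Assumptions \ref{a3} and \ref{a4} hold, and let $u_\theta$ be $\log L_k$ or $\log F_k$. For $\theta,\theta'$ in a closed ball contained in $\Theta$, uniformly in $k$, $T$ and the observations,
\[
\osc u_\theta+\osc\nabla u_\theta\leq C,\qquad
\osc(u_\theta-u_{\theta'})+\osc(\nabla u_\theta-\nabla u_{\theta'})\leq C\|\theta-\theta'\|.
\]
\end{lemma}

\begin{proof}
Both recursions have the form $u^+(x)=\log\int r(x,x')e^{u(x')}\mu(dx')$, with $c\leq r\leq C$. Hence $\osc u^+\leq C$. The Markov kernel $K(x,dx')=r(x,x')e^{u(x')-u^+(x)}\mu(dx')$ therefore has a density bounded below, so $\osc K\varphi\leq(1-c)\osc\varphi$. Differentiation gives
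\begin{equation}\label{rec}
\nabla u^+=K(\nabla\log r+\nabla u).
\end{equation}
Thus $\osc\nabla u^+\leq C+(1-c)\osc\nabla u$, and $\osc\nabla u$ stays bounded. Integrating along a segment bounds $\osc(u_\theta-u_{\theta'})$. Consequently, $K$ is Lipschitz continuous in $\theta$ in total variation. Subtracting (\ref{rec}) at $\theta$ and $\theta'$, we obtain
\[
\osc(\nabla u^+_\theta-\nabla u^+_{\theta'})\leq C\|\theta-\theta'\|+(1-c)\osc(\nabla u_\theta-\nabla u_{\theta'}),
\]
which gives the remaining bound.
\end{proof}

It is shown in \cite{td} that $l$ is $p$-times differentiable under Assumption \ref{a5}. We need a bound on the top derivative.

\begin{lemma}\label{lsmooth}
Under Assumptions \ref{a2} -- \ref{a5}, $l$ has locally Lipschitz continuous derivatives of order $p-1$.
\end{lemma}

\begin{proof}
The density $\prod_{k<T}r_k(x_k,x_{k+1})/L_0(x_0)$ defines a Markov chain whose kernels are the kernels $K$ of the backward recursion. A derivative of $\log L_0(x_0)$ of order $1,\dots,p$ is a fixed linear combination of joint cumulants of the sums $\sum_k\partial^{\boldsymbol\alpha}_\theta\log r_k(x_k,x_{k+1})$, whose terms are bounded.

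Expand these cumulants by multilinearity. A joint cumulant of individual terms is $O((1-c)^g)$, where $g$ is the largest gap between their ordered time indices. Indeed, each moment changes by at most this much if the terms on the two sides of the gap are made independent, and the cumulant then vanishes. Summing over the indices gives $O(T)$.

So the functions $T^{-1}E\log L_0(x_0)$ have locally uniformly bounded derivatives up to order $p$. They converge to $l$, and the Arzel\`a--Ascoli theorem completes the proof.
\end{proof}

\section{Results Related to Sequential Monte Carlo Approximations}\label{s5}

For a probability measure $\xi$ and a bounded function $w:{\cal X}\to\R^d$, let
\[
H_k(\xi,w)=\frac{\xi(q_kw+\nabla q_k)}{\xi(q_k)}-\xi(w).
\]
Define $\Phi_k(\xi,w)=(\xi',w')$ by
\begin{equation}\label{Phi}
\xi'(dx')=\frac{\xi(r_k(\cdot,x'))}{\xi(q_k)}\mu(dx'),\qquad
w'(x')=\frac{\xi\big(r_k(\cdot,x')w+\nabla r_k(\cdot,x')\big)}{\xi(r_k(\cdot,x'))}.
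\end{equation}
Run the particle system with $\theta$ frozen, starting from $(\xi_0,w_0)=(\delta_{x_0},0)$. Then $(\eta_{k+1},w_{k+1})=\Phi_k(\xi_k,w_k)$, and $\xi_{k+1}$ is the empirical measure of $N$ independent draws from $\eta_{k+1}$. The bracket in (\ref{alg}) at time $k$ is $H_k(\xi_k,w_k)$.

Let $(\bar\eta_k,\bar w_k)$ be the exact iterates of $\Phi_k$ from the same initial pair. For $k\geq1$, $\bar\eta_k$ has density proportional to $F_k$, and $\bar w_k=\nabla\log F_k$. We write $\operatorname{cov}_\xi(\varphi,w)=\xi(\varphi w)-\xi(\varphi)\xi(w)$.

The following facts are known. Part (i) is \cite[Lemmas IV.1, V.4, V.6]{td}, and Part (ii) is \cite[Lemma VI.1]{td}. Part (iii) is based on \cite[Theorem 3.1]{dds} and is stated in this form in the proof of \cite[Lemma V.6]{td}.

\begin{lemma}\label{lknown}
Let Assumptions \ref{a1} -- \ref{a4} hold, and let $Q\subset\Theta$ be compact.

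(i) The limit $h_N(\theta)=\lim_kEH_k(\xi_k,w_k)$ exists, $\nabla l(\theta)=\lim_kEH_k(\bar\eta_k,\bar w_k)$, and $\|h_N-\nabla l\|\leq M_Q/N$ on $Q$.

(ii) If (\ref{alg}) is written as $\theta_{n+1}=\theta_n+\alpha_n(h_N(\theta_n)+\zeta_n)$, then $\sum\alpha_n\zeta_n$ converges almost surely on $\Lambda_Q$.

(iii) Conditionally on the observations, $\xi_k(\varphi)-\bar\eta_k(\varphi)$ and $\operatorname{cov}_{\xi_k}(\varphi,w_k)-\operatorname{cov}_{\bar\eta_k}(\varphi,\bar w_k)$ have $L_2$ norm at most $CN^{-1/2}$, uniformly in $k$, $\theta\in Q$ and $|\varphi|\leq1$.
\end{lemma}

We also need the classical expansion of the bias of a ratio.

\begin{lemma}\label{lratio}
Let $\xi$ be the empirical measure of $N$ independent draws from $\eta$. If $\eta(\beta)=1$, $c\leq\beta\leq C$ and $\osc\varphi\leq C$, then
\[
E\frac{\xi(\beta\varphi)}{\xi(\beta)}=\eta(\beta\varphi)-\frac1N\eta\big(\beta^2(\varphi-\eta(\beta\varphi))\big)+O(N^{-2}).
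\]
\end{lemma}

\begin{proof}
We may assume that $\eta(\beta\varphi)=0$. Then $A=\xi(\beta\varphi)$ and $D=\xi(\beta)-1$ are averages of bounded centered variables. The ratio equals $A-AD+AD^2-AD^3/\xi(\beta)$. We have $EA=0$ and $E(AD)=\eta(\beta^2\varphi)/N$. The last two terms have expectation $O(N^{-2})$.
\end{proof}

The next proof uses the telescoping of local sampling errors that is standard for Feynman--Kac models \cite{dm}. Its point is that the coefficient of $1/N$ is regular in $\theta$.

\begin{lemma}\label{lexp}
Under Assumptions \ref{a2} -- \ref{a4}, for each compact $Q\subset\Theta$ there is a Lipschitz continuous $b:Q\to\R^d$, independent of $N$, such that $\|h_N-\nabla l-b/N\|\leq CN^{-3/2}$ on $Q$.
\end{lemma}

\begin{proof}
Put $U_k(\xi,w)=\xi(L_kw+\nabla L_k)/\xi(L_k)-\xi(w)$. If $(\xi',w')=\Phi_k(\xi,w)$, then
\[
\xi'(L_{k+1})=\frac{\xi(L_k)}{\xi(q_k)},\quad
\xi'(L_{k+1}w'+\nabla L_{k+1})=\frac{\xi(L_kw+\nabla L_k)}{\xi(q_k)},\quad
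\xi'(w')=\frac{\xi(q_kw+\nabla q_k)}{\xi(q_k)}.
\]
Hence $U_k=H_k+U_{k+1}\circ\Phi_k$ and $U_T=0$. Telescoping gives
\begin{equation}\label{tel}
\sum_{k=0}^{T-1}\big(H_k(\xi_k,w_k)-H_k(\bar\eta_k,\bar w_k)\big)=\sum_{k=1}^T\big(U_k(\xi_k,w_k)-U_k(\eta_k,w_k)\big).
\end{equation}
By (\ref{Phi}), $w_{k+1}(x')$ is an average of $w_k+\nabla\log r_k(\cdot,x')$ over the particles, with weights at least $c/N$. So $\osc w_{k+1}\leq C+(1-c)\osc w_k$, and $\osc w_k\leq C$.

Condition on the observations and on the particles before time $k$. By Lemmas \ref{lfb} and \ref{lratio}, the $k$-th term on the right of (\ref{tel}) has conditional mean $B_k(\eta_k,w_k)/N+O(N^{-2})$, where
\[
B_k(\eta,w)=-\eta\big(\beta^2(\varphi-\eta(\beta\varphi))\big),\qquad\beta=L_k/\eta(L_k),\qquad\varphi=w+\nabla\log L_k.
\]
The value of $B_k$ is unchanged if $L_k$ is rescaled or a constant is added to $\varphi$. Normalize $w$, $\log L_k$ and $\nabla\log L_k$ to vanish at $x_0$. These functions and the density of $\eta$ are then uniformly bounded, and $B_k$ is Lipschitz continuous in them for the $L_1(\mu)$ norm. By Lemma \ref{lfb}, the functions
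\[
b_T(\theta)=\frac1T\sum_{k=1}^TEB_k(\bar\eta_k,\bar w_k)
\]
are uniformly bounded and uniformly Lipschitz continuous on $Q$. They do not depend on $N$.

Next, (\ref{Phi}) can be written as
\[
w'(x')-\xi(w)=\frac{\operatorname{cov}_\xi(r_k(\cdot,x'),w)+\xi(\nabla r_k(\cdot,x'))}{\xi(r_k(\cdot,x'))}.
\]
By Lemma \ref{lknown}(iii), at each $x'$ the density of $\eta_k$ and the normalized $w_k$ differ from their exact counterparts by $O(N^{-1/2})$ in mean. Integrating in $x'$, we get $E\|B_k(\eta_k,w_k)-B_k(\bar\eta_k,\bar w_k)\|\leq CN^{-1/2}$.

So the expectation of (\ref{tel}), divided by $T$, is $b_T/N+O(N^{-3/2})$ uniformly in $T$. Let $T\to\infty$ along a subsequence on which $b_T$ converges uniformly, and apply Lemma \ref{lknown}(i).
\end{proof}

\section{Results Related to Perturbed Gradient Flows}\label{s6}

A Lipschitz curve $x$ is an {\em $\eps$-trajectory} of $f$ if $\|\dot x-\nabla f(x)\|\leq\eps$ almost everywhere. Along such a curve,
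\begin{equation}\label{asc}
\frac{d}{dt}f(x)\geq\|\nabla f(x)\|\big(\|\nabla f(x)\|-\eps\big).
\end{equation}
The power $3/2$ in the next proof is familiar from cubic regularization of Newton's method \cite{np}. Here it appears for a first-order flow, because we may look both forward and backward in time.

\begin{lemma}\label{lgrad}
Let $f:\R^d\to\R$ be bounded, with bounded gradient and $K$-Lipschitz Hessian. Let $x$ be an $\eps$-trajectory of $f$ on $[0,\infty)$. Put $G=\limsup_t\|\nabla f(x(t))\|$ and $\Delta=\limsup_tf(x(t))-\liminf_tf(x(t))$. Then $G\leq C(\eps+\Delta^{2/3})$, where $C$ depends only on $K$ and $d$.
\end{lemma}

\begin{proof}
Put $a=G/(8\sqrt d)$. We may assume that $a>\eps$. Let $T=(40K\sqrt d\,G)^{-1/2}$. Choose a large $t_1$ such that $\|\nabla f(x(t_1))\|\geq G/2$ and $\|\nabla f(x(t))\|\leq2G$ for $t\geq t_1-T$. Let $A=\nabla^2f(x(t_1))$ and
\[
g(t)=\nabla f(x(t_1))+A\big(x(t)-x(t_1)\big).
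\]
For $|t-t_1|\leq T$ we have $\|x(t)-x(t_1)\|\leq3GT$, so $\|\nabla f(x(t))-g(t)\|\leq5KG^2T^2=a$.

Some unit eigenvector $u$ of $A$, with eigenvalue $\lambda$, satisfies $\langle u,g(t_1)\rangle\geq4a$. The function $\varphi=\langle u,g\rangle$ solves $\dot\varphi=\lambda(\varphi+e)$ with $|e|\leq2a$. If $\lambda(t-t_1)\geq0$, variation of constants gives
\[
\varphi(t)\geq4ae^{\lambda(t-t_1)}-2a\big(e^{\lambda(t-t_1)}-1\big)\geq4a.
\]
Hence $\|\nabla f(x(t))\|\geq3a$ throughout one of the intervals $[t_1-T,t_1]$, $[t_1,t_1+T]$. By (\ref{asc}), $f$ increases over it by at least $6a^2T=cG^{3/2}$. Letting $t_1\to\infty$ gives $\Delta\geq cG^{3/2}$.
\end{proof}

We shall use Yomdin's theorem for polynomials \cite{yomdin}, \cite[Chapter 1]{yc}. It states that, if $\Pi$ is a polynomial of degree less than $p$ on $\R^d$, then its values at those points of a ball of radius $r$ where $\|\nabla\Pi\|\leq\eta$ can be covered by $C(d,p)$ intervals of length $\eta r$.

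\begin{lemma}\label{losc}
Let $p\geq3$ and $p>d$. Suppose that $f$, its derivatives up to order $p-1$, and the vector field $b$ are bounded by $K$ and $K$-Lipschitz on $\R^d$. Let $x$ be a Lipschitz curve in a cube $B_0$ such that
\[
\|\dot x-\nabla f(x)-\eps b(x)\|\leq K\eps^{3/2}.
\]
If $\eps$ is small, then $f(x(t_1))-f(x(t_2))\leq C\omega(\eps)$ for all $t_1<t_2$. Here $C$ depends only on $K$, $p$, $d$ and $B_0$.
\end{lemma}

\begin{proof}
Consider the closed dyadic subcubes $B$ of $B_0$ with side $\rho\geq\rho_*=\max\{\eps^{1/(p-2)},\eps^{1/2}\}$. For such a cube, with center $x_B$, put
\[
f_B(x)=f(x)+\eps\langle b(x_B),x\rangle,\qquad\delta=Kd\,\eps\rho^2,\qquad r=\delta^{1/p}.
\]
Since $\rho\geq\rho_*$, we have $r\leq C\rho$, and within $B$ the curve is an $\eta$-trajectory of $f_B$ with $\eta=C\eps\rho$.

A {\em descent through the level $v$} is a portion of the curve in $B$ that starts at $f_B=v+\delta$, ends at $f_B=v-\delta$, and satisfies $|f_B-v|\leq\delta$ in between. Let ${\cal F}_B$ be the set of levels through which there is a descent. We write $|\cdot|$ for outer Lebesgue measure.

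{\em Claim: the levels having a descent that meets a given cube of side $r$ form a set of measure at most $C\delta$.}

Let $z$ be a point of a descent. We show that the descent contains a point $y$ with $\|y-z\|\leq r$ and $\|\nabla f_B(y)\|\leq\eta'=2\eta+7\delta/r$. Suppose not, and take the maximal portion of the descent around $z$ that stays within distance $r$ of $z$. On this portion,
\[
\frac{d}{dt}f_B(x)\geq\frac12\|\nabla f_B(x)\|^2\geq\frac{\eta'}3\|\dot x\|.
\]
Since $f_B$ increases there, the portion is not the whole descent. So its length is at least $r$, and $f_B$ increases along it by more than $2\delta$. This is impossible.

Now $\eta'\leq C\delta/r$. On a ball of radius $Cr$ around the given cube, the Taylor polynomial $\Pi$ of $f_B$ of degree $p-1$ satisfies $|\Pi-f_B|\leq C\delta$ and $\|\nabla\Pi-\nabla f_B\|\leq C\delta/r$. Hence $\|\nabla\Pi(y)\|\leq C\delta/r$ and $|v-\Pi(y)|\leq C\delta$. Yomdin's theorem proves the claim.

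For a cube of the smallest size, the claim gives $|{\cal F}_B|\leq C\delta(\rho/r)^d$. In any other cube, a descent either meets one of the $d$ bisecting hyperplanes or stays in one child $B'$. The levels of the first kind have measure at most $C\delta(\rho/r)^{d-1}$.

For the second kind, note that $f_{B'}-f_B$ differs on $B'$ from a constant $k_{B'}$ by at most $Kd\,\eps\rho^2/16\leq3\delta/4$. The value of $\delta$ attached to $B'$ is $\delta/4$. So a descent through $v$ that stays in $B'$ yields $v+k_{B'}\in{\cal F}_{B'}$. Therefore
\[
|{\cal F}_B|\leq\sum_{B'}|{\cal F}_{B'}|+C\delta(\rho/r)^{d-1}.
\]
There are $O(\rho^{-d})$ cubes of side $\rho$. Iterating, we obtain
\begin{equation}\label{sum}
|{\cal F}_{B_0}|\leq C(\eps\rho_*^2)^{1-d/p}+C\eps^{1-(d-1)/p}\sum_\rho\rho^{1-2(d-1)/p},
\end{equation}
where the sum is over the dyadic sides.

If $p\geq4$, the first term is $C\eps^{(p-d)/(p-2)}$. If $p=3$, then $d\leq2$ and it is $C\eps^{2(3-d)/3}\leq C\eps^{q_*}$. The sum over $\rho$ is bounded if $p>2d-2$, and is $O(\log(1/\eps))$ if $p=2d-2$. If $p<2d-2$, then $p\geq4$, the smallest side dominates, and the second term of (\ref{sum}) has the order of the first. Thus $|{\cal F}_{B_0}|\leq C\omega(\eps)$.

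Finally, on $B_0$ both $f_{B_0}-f$ and $\delta$ are $O(\eps)$. Hence $f(x(t_1))-f(x(t_2))\leq|{\cal F}_{B_0}|+C\eps$.
\end{proof}

\section{Proof of Main Results}\label{s7}

\begin{proof}[\rm\bf Proof of Theorem \ref{t1}]
Let $f$ be a compactly supported function equal to $l$ near $Q$, obtained with a smooth cutoff. Extend the field $b$ of Lemma \ref{lexp} to a bounded Lipschitz field on $\R^d$. On $\Lambda_Q$, put $t_n=\sum_{i<n}\alpha_i$ and
\[
x(t_n)=\theta_n+\sum_{i\geq n}\alpha_i\zeta_i,
\]
and interpolate linearly. On $(t_n,t_{n+1})$ we have $\dot x=h_N(\theta_n)$, and $\|x(t)-\theta_n\|\to0$. By Lemmas \ref{lknown} and \ref{lexp}, for all large $t$,
\[
\|\dot x-\nabla f(x)\|\leq\eps:=2M_Q/N,\qquad\|\dot x-\nabla f(x)-b(x)/N\|\leq CN^{-3/2}.
\]
In both cases of the theorem, $f$ has a Lipschitz Hessian. So Lemma \ref{lgrad} gives (\ref{GD}).

(i) Lemmas \ref{lsmooth} and \ref{losc} give $\Delta_N\leq C\omega(1/N)$. As $q_*\leq1$, the bound on $G_N$ follows from (\ref{GD}).

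(ii) We use the level-trapping argument of \cite{td17,blmp}, keeping track of $\gamma$. By compactness, there is a finite set ${\cal V}\subseteq l({\cal S})$ such that $\dist(l(\theta),{\cal V})\leq C\|\nabla l(\theta)\|^\gamma$ whenever $\theta$ is near $Q$ and $\|\nabla l(\theta)\|$ is small. Let $I$ be the closed $C(2\eps)^\gamma$-neighborhood of ${\cal V}$.

By (\ref{asc}), for large $N$ and $t$, $f(x(t))$ increases at rate at least $2\eps^2$ while it is outside $I$. It therefore cannot cross a level outside $I$ downward, nor converge to such a level. Hence all its limit points lie in one component of $I$. For large $N$, this component is an interval of length $O(N^{-\gamma})$ centered at a point of ${\cal V}$. This gives the second bound, and (\ref{GD}) gives the first.
\end{proof}

\begin{remark}
If $d=1$, Assumptions \ref{a1} -- \ref{a4} already give $G_N\leq M_Q/N$. Indeed, near a point of $Q$ where $|l'|>M_Q/N$, the curve $x$ eventually moves in only one direction, with speed bounded below. Such a point cannot be a limit point. The limit points form an interval, so $\Delta_N=O(1/N)$ as well.
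\end{remark}

\begin{proof}[\rm\bf Proof of Theorem \ref{t2}, Part (ii)]
The mechanism is a delayed loss of stability, which is classical in slow--fast systems \cite{schecter}. It is enough to treat $d=3$. For larger $d$, use a model that ignores the other coordinates. These are never updated, and we condition on their lying in the unit ball.

Write $\theta=(x_1,x_2,y)$, $v=x_1^2+x_2^2-1$ and $U=x_1+1/2$. Use the model of Section \ref{s3} with
\[
f=\tanh g,\qquad g=-20v^{3k}+\frac12Uv^ky^2-\frac13y^3,\qquad b=e^{-v}(x_1-x_2,\,x_1+x_2,\,0).
\]
Let $Q=\{|v|\leq c_0,|y|\leq c_0\}$, with $c_0$ small. Then $|U|\leq1.6$ near $Q$.

{\em The exponent.} Let $\varrho=\max\{|v|^k,|y|\}$, so that $|f|\leq C\varrho^3$. If $|y|\geq2|v|^k$, then $|\partial_yg|\geq y^2/5$. Otherwise,
\[
|x_1\partial_1g+x_2\partial_2g|=\big|k(1+v)v^{k-1}(Uy^2-120v^{2k})+x_1v^ky^2/2\big|\geq|v|^{3k-1}.
\]
In both cases $\|\nabla f\|\geq c\varrho^{3-1/k}$. So the critical points in $Q$ form the circle $v=y=0$, and $\gamma=3k/(3k-1)$ is a \L ojasiewicz exponent.

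{\em An invariant region.} Define $\tau>0$ by $120k\tau^{3k-1}=1/N$. Put $v=\tau\bar v$ and $y=\tau^k\bar y$, and let $\phi$ be the polar angle of $(x_1,x_2)$. Consider the region
\[
\bar v>0,\qquad0.9\leq\bar v^k\leq1.1,\qquad0<\bar y\leq2.
\]
By Lemma \ref{lreal}, the flow of $h_N$ satisfies there
\begin{align*}
\dot v&=\frac2N\Big(1-\bar v^{3k-1}+\frac{U\bar v^{k-1}\bar y^2}{120}+o(1)\Big),\qquad
\dot\phi=\frac{1+o(1)}N,\\
\dot{\bar y}&=(1+o(1))\,\tau^k\,\bar y\,(u-\bar y),\qquad u=U\bar v^k,
\end{align*}
where $o(1)$ is uniform as $N\to\infty$. The last equation has no additive remainder, since the third component of the bias is zero. The term with denominator $120$ is smaller than $0.06$ in absolute value, and $u<2$. So, for large $N$, the region is forward invariant and its boundary is left immediately.

{\em One revolution.} Let $O$ be the part of the interior of the region where $|\phi|<0.1$ and $\bar y>1$. Start in $\bar O$, and use $\phi$ as time up to $\phi=2\pi$. Then $z=1/\bar y$ solves
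\[
\frac{dz}{d\phi}=\Lambda(1-uz),\qquad\Lambda=(1+o(1))\lambda,\qquad\lambda=N\tau^k\to\infty.
\]
We have $U=\cos\phi+1/2+o(1)$. The function $\cos\phi+1/2$ is negative exactly on $(2\pi/3,4\pi/3)$, where its integral is $-0.684\ldots$ Its integrals over $(4\pi/3,3\pi/2)$ and $(4\pi/3,2\pi)$ are $0.127\ldots$ and $1.913\ldots$ Since $0.9\leq\bar v^k\leq1.1$, it follows that
\[
I(s):=\int_s^{2\pi}\Lambda u\,d\phi\geq c\lambda(2\pi-s)\quad\text{for all }s,\qquad
\int_{2\pi/3}^{3\pi/2}\Lambda u\,d\phi\leq-c\lambda.
\]
Moreover, $u\geq1.3$ on $[2\pi-0.1,2\pi]$. If $\phi_0$ is the initial angle, then
\[
z(2\pi)=e^{-I(\phi_0)}z(\phi_0)+\int_{\phi_0}^{2\pi}\Lambda(s)e^{-I(s)}ds\leq\frac1{1.3}+o(1).
\]
So the solution returns to $O$.

On the other hand, $dz/d\phi\geq-\Lambda uz$ gives $z(3\pi/2)\geq e^{c\lambda}/2$. Hence $\bar y=1/5$ at some $\phi\in(3\pi/2,2\pi)$. There $u\geq0.44$, and so $|\partial_yf|>\tau^{2k}/25=cN^{-2\gamma/3}$. Lemma \ref{lcap} completes the proof.
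\end{proof}

\begin{proof}[\rm\bf Proof of Theorem \ref{t2}, Part (i)]
We use the notation and the lemmas of the appendices. Choose admissible dimensions $D_i\to m$, and let $C_i\geq1$ be the corresponding norm bounds in Lemma \ref{lpot}. Choose $0<\lambda_i\leq2^{-i}/C_i$ and points $\vartheta_i$ such that the balls $\vartheta_i+\lambda_iB_*$ are disjoint and lie in a fixed closed ball $Q$. Put
\[
b(\theta)=\sum_i\lambda_i^{p+1}b_0\Big(\frac{\theta-\vartheta_i}{\lambda_i}\Big),\qquad
f(\theta)=\sum_i\lambda_i^{p+1}f_i\Big(\frac{\theta-\vartheta_i}{\lambda_i}\Big).
\]
The functions $f_i$, chosen below, are supported in $B_*$ and have $C^p$ norm at most $C_i$. So both series converge in $C^p$.

By Lemma \ref{lreal}, in the rescaled coordinates of the $i$-th ball,
\[
\lambda_i^{-p}h_N=\nabla f_i+\eps b_0+e,\qquad\eps=\lambda_i/N,\qquad\|e\|\leq K_i\eps^2,
\]
and $e=0$ on ${\cal C}$. The constant $K_i$ depends neither on $f$ nor on $N$. Take $\rho_i$ small, and take an integer $N_i$ for which $\eps=\lambda_i/N_i$ satisfies (\ref{epsrho}). Let $f_i$ be the function given by Lemma \ref{lpot}.

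By Lemma \ref{lcap}, with positive probability $\Lambda_Q$ occurs and
\[
G_{N_i}\geq c_i\lambda_i^p\big(\eps\rho_i^{j-D_i}\big)^{2/3}.
\]
For fixed $i$, the right side is $N_i^{-\frac23\frac{p-D_i}{p-j}+o(1)}$ as $\rho_i\to0$. Choose $\rho_i$ so small that $N_i>i$ and this $o(1)$ is at most $1/i$ in absolute value. Since $(p-D_i)/(p-j)\to q_*$, the result follows.
\end{proof}

\section*{Appendix 1}

In both appendices, $p>d\geq3$. Let $(m,j)=(d,2)$ if $p\leq2d-2$, and $(m,j)=(d-1,0)$ otherwise. Then $q_*=(p-m)/(p-j)$. Points of $\R^d$ are written as $(t,z)\in\R\times\R^{d-1}$, and ${\cal C}=\{|t|\leq4,\|z\|\leq1\}$. The arcs below are modeled on Whitney's example of a function that is not constant on an arc of critical points \cite{whitney}. Hurley \cite{hurley} used that example to produce non-stationary chain-recurrent points of gradient flows.

\begin{lemmaA}\label{lcurve}
There are a ball $B_*$ centered at the origin and a smooth field $b_0$ which is parallel to $e_2$, supported in $B_*$ and zero on ${\cal C}$, with the following property. For some $D\in(\max\{1,j\},m)$ arbitrarily close to $m$, and for a sequence $\rho\to0$, there are smooth unit-speed arcs $\Gamma:[0,S]\to\frac12B_*$ such that:

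(a) $\Gamma$ begins with the segment from $e_1$ to $4e_1$, ends with the segment from $-4e_1$ to $-e_1$, and does not otherwise meet ${\cal C}$. Also, $\|\Gamma^{(i)}\|\leq C\rho^{1-i}$ for $1\leq i\leq p+1$.

(b) Let $R=\|\Gamma(s)-\Gamma(s')\|$ and ${\cal A}(s,s')=\int_s^{s'}\langle b_0(\Gamma(u))-b_0(\Gamma(s)),\Gamma'(u)\rangle du$. Then either $|s-s'|\leq CR$, or
\[
R\geq c\rho\quad\text{and}\quad|{\cal A}(s,s')|+\rho|s-s'|\leq C\rho^j(R/\rho)^D.
\]

(c) $c\rho^{j-D}\leq\int_\Gamma\langle b_0,dx\rangle\leq C\rho^{j-D}$.

The constants may depend on $D$.
\end{lemmaA}

\begin{proof}
{\em Self-similar arcs.} Divide $[0,1]^m$ into $n^m$ equal cells, and place in each a concentric cube of side $1/(2n)$. The entrance and exit of a cube are the centers of its two faces orthogonal to $e_1$. Join the entrance of the unit cube to the entrance of the first small cube, the exit of each small cube to the entrance of the next, and the last exit to the exit of the unit cube.

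These {\em links} are disjoint smooth arcs, parallel to $e_1$ near their ends, which otherwise run in the open unit cube outside the small cubes. They can be drawn one after another, since the links already drawn never disconnect this region, even when $m=2$.

Let $A_0$ be a smooth arc from the entrance to the exit of the unit cube, with the same behavior at the boundary. Let $A_k$ consist of the links and a homothetic copy of $A_{k-1}$ in each small cube. Put $\rho=(2n)^{-k}$, and define $D$ by $(2n)^D=n^m$. Then $D<m$, and $D\to m$ as $n\to\infty$. We fix a large $n$.

The arc $A_k$ satisfies the derivative bounds in (a). Its part inside a cube of the construction with side $\ell$ has length comparable to $\rho(\ell/\rho)^D$. Take two of its points at distance $R$, and let $\ell$ be the side of the smallest such cube containing both. If $R\leq c\ell$, the points lie on one link prolonged by straight segments, or on one copy of $A_0$. Therefore:
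\begin{equation}\label{dich}
\text{the arc between them has length at most }CR,\text{ or lies in a construction cube of side }\ell\in[\rho,CR].
\end{equation}
Prolong $A_k$ at both ends by straight segments of length $2$. In all cases, the length of the arc between two points is at most $C\max\{R,\rho(R/\rho)^D\}$.

{\em The coil for $j=2$.} The coil is the prolonged arc itself, and the field is $x_1e_2$. The entrance and exit of a cube have the same coordinate $x_2$. So the integral of $x_1dx_2$ over a complete copy of some $A_i$ is unchanged by translation. Hence $I_k=\int_{A_k}x_1dx_2$ satisfies $I_k=(2n)^{D-2}I_{k-1}+\text{const}$. Take for $A_0$ a helix with $I_0$ large enough. Then $I_k$ is comparable to $\rho^{2-D}$.

A sub-arc in a construction cube of side $\ell$ splits, at each smaller scale $\ell'$, into boundedly many complete copies and pieces of links, together with at most two pieces of copies of $A_0$. A complete copy contributes $O(\rho^2(\ell'/\rho)^D)$ to ${\cal A}$, and a piece contributes $O(\ell\ell')$. Since $D>2$, the total is $O(\rho^2(\ell/\rho)^D)$. With (\ref{dich}), this gives (b) on the coil.

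{\em The coil for $j=0$.} Let $a(u)\in\R^{d-1}$, $-2\leq u\leq L+2$, be the arc-length parametrization of the prolonged arc. Here $L$ is comparable to $\rho^{1-D}$. Choose $\Phi\in2\pi\mathbb Z$ with $L/\Phi\in[\rho,2\rho]$. Let $u(\phi)$ have bounded derivatives, satisfy $u'\geq\rho$, and equal
\[
\phi\ \text{ on }[-2,-1],\qquad L\phi/\Phi\ \text{ on }[0,\Phi],\qquad L+\phi-\Phi\ \text{ on }[\Phi+1,\Phi+2].
\]
The coil is
\[
\phi\mapsto\big((4+a_1)\cos\phi,\,(4+a_1)\sin\phi,\,a_2,\dots,a_{d-1}\big),\qquad a=a(u(\phi)).
\]
It has bounded derivatives and speed comparable to one. If $|\phi-\phi'|\leq\pi$, the first alternative of (b) holds. Otherwise $|u-u'|\geq\rho$. Since $R\geq\|a(u)-a(u')\|$, the length bound gives $R\geq c\rho$ and
\[
|\phi-\phi'|\leq|u-u'|/\rho\leq C(R/\rho)^D.
\]
Both $|{\cal A}|$ and $|s-s'|$ are $O(|\phi-\phi'|)$, so the second alternative holds. Finally, $\int x_1dx_2=\frac12\int(4+a_1)^2d\phi+O(1)$, which is comparable to $\rho^{-D}$.

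{\em Joining the ends.} In both cases, the end portions of the coil are fixed, and the rest lies in a fixed cube or solid torus. Translate the coil away from ${\cal C}$. Let $b_0$ equal $x_1e_2$ on a fixed ball around the coil, and cut it off outside. The translation leaves ${\cal A}$ unchanged and alters the integral in (c) by $O(1)$.

Join the ends of the coil to the two segments in (a) by fixed disjoint smooth arcs avoiding ${\cal C}$ and the cube or torus. This is possible since $d\geq3$. A pair of points not both on the coil either lies on one fixed smooth arc or is at distance at least $c$. In the latter case, the bound $C\rho^{j-D}$, valid for all sub-arcs, gives (b).
\end{proof}

\section*{Appendix 2}

We use Whitney's extension theorem in the following form \cite[Theorem 2.3.6]{horm}. Let $g$ be smooth near a compact set $E$, and let $T_x$ be its Taylor polynomial of degree $p$ at $x$. Suppose that
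\[
|\partial^{\boldsymbol\alpha}g(x)|\leq M,\qquad|\partial^{\boldsymbol\alpha}(g-T_x)(x')|\leq M\|x-x'\|^{p-|\boldsymbol\alpha|}
\]
for $x,x'\in E$ and $|\boldsymbol\alpha|\leq p$. Then some function on $\R^d$ with $C^p$ norm $O(M)$ agrees with $g$ to order $p$ on $E$.

\begin{lemmaA}\label{lpot}
Fix $D$ as in Lemma \ref{lcurve}. There are $C,c>0$ with the following property. Given $K$, let $\rho$ be a sufficiently small member of the sequence in that lemma, and let
\begin{equation}\label{epsrho}
\rho^{p-j}/2\leq\eps\log(1/\rho)\leq\rho^{p-j}.
\end{equation}
Then there are an open set $O$ and a function $f$, supported in $B_*$ and of $C^p$ norm at most $C$, such that the following holds. Every $C^1$ field $V=\nabla f+\eps b_0+e$ with $\|e\|\leq K\eps^2$ on $B_*$ and $e=0$ on ${\cal C}$ is $c(\eps\rho^{j-D})^{2/3}$-recurrent for $(f,O,B_*)$.
\end{lemmaA}

\begin{proof}
Put
\[
\kappa=\rho^{p-2},\qquad\sigma=\eps^2\log(1/\rho),\qquad J=\eps\int_\Gamma\langle b_0,dx\rangle-\sigma S.
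\]
By (\ref{epsrho}), $\eps=o(\kappa)$, $\sigma\leq\eps\rho^2$ and $\kappa/\sigma\geq1/\eps$. By (b) and (c), $J$ is comparable to $\eps\rho^{j-D}$. Thus $\eps=o(J)$ and $J=o(1)$. Also $\kappa=o(J^{1/3})$, because $3(p-2)>p-D$. Finally, (b) and $D<p$ give, for all $s,s'$,
\begin{equation}\label{comp}
\eps|{\cal A}(s,s')|+\sigma|s-s'|\leq C(R+\rho)^p.
\end{equation}

{\em The function near $\Gamma$.} Prolong $\Gamma$ slightly along the axis. By (a) and (b), each point within distance $3c_1\rho$ of $\Gamma$ is uniquely of the form $x=\Gamma(s)+z$, with $z\perp\Gamma'(s)$ and $\|z\|\leq3c_1\rho$. For small $c_1$, the derivatives of $s(x)$ and $z(x)$ of order $1\leq i\leq p$ are $O(\rho^{1-i})$. Moreover, $\|\nabla s\|\in[1/2,2]$, $\langle\nabla s,z\rangle=0$ and $\nabla\|z\|^2=2z$. Define
\[
g(x)=\sigma s-\frac\kappa2\|z\|^2-\eps\int_0^s\langle b_0(\Gamma),\Gamma'\rangle du-\eps\langle b_0(\Gamma(s)),z\rangle,
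\]
and let $E=\{0\leq s\leq S,\ \|z\|\leq c_1\rho\}$.

Let $\ell_s(x)=g(\Gamma(s))-\eps\langle b_0(\Gamma(s)),x-\Gamma(s)\rangle$. At a point $\Gamma(s')+z$,
\[
g-\ell_s=\sigma(s'-s)-\frac\kappa2\|z\|^2-\eps{\cal A}(s,s')-\eps\langle b_0(\Gamma(s'))-b_0(\Gamma(s)),z\rangle.
\]
The quantities $\sigma\rho$, $\kappa\rho^2$ and $\eps\rho^2$ are at most $\rho^p$. Hence $\partial^{\boldsymbol\alpha}(g-\ell_s)=O(\rho^{p-|\boldsymbol\alpha|})$ within distance $2c_1\rho$ of $\Gamma(s)$, for $|\boldsymbol\alpha|\leq p$.

For $x,x'\in E$ with $\|x-x'\|\leq c_1\rho$, Whitney's condition now follows from Taylor's theorem. For more distant points, with parameters $s,s'$, write
\[
g-T_x=(g-\ell_{s'})+(\ell_{s'}-\ell_s)+(\ell_s-T_x).
\]
The first and last terms are controlled by the bound just proved. The middle term is affine. Its gradient is $O(\eps R)=O((R+\rho)^{p-1})$, and its value at $\Gamma(s')$ is bounded by (\ref{comp}). Also, (\ref{comp}) shows that $g$ is bounded. So $g$ has an extension $\tilde g$ of bounded $C^p$ norm, which we cut off inside $B_*$.

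{\em The function in ${\cal C}$.} Fix smooth functions $\psi,\psi_1,\psi_2\geq0$ of $t$, as follows. The function $\psi\leq1$ is supported in $[-3/4,3/4]$ and equals one on $[-1/2,1/2]$. The function $\psi_1\leq1$ is supported in $[-1/2,1/2]$ and equals one on $[-1/4,1/4]$. The function $\psi_2$ is supported in $(-1,1)$, is positive on $[-4/5,4/5]$ and has integral one.

Define $F$ by $F(1)=0$ and $F'=\sigma+(J-2\sigma)\psi_2$, so that $F(-1)=-J$. Let $y$ be one coordinate of $z$, and let $a=c_2J^{1/3}$ with $c_2$ a small constant. Put
\[
g_{\cal C}(t,z)=F(t)-\frac\kappa2\|z\|^2+\psi(t)\Big(\frac{ay^2}2-\frac{y^3}3\Big)+\psi_1(t)a^2y.
\]
This function has bounded $C^p$ norm on ${\cal C}$, and it equals $g$ on the tube around the two end segments of $\Gamma$. Let $\chi$ be a fixed cutoff supported in the interior of ${\cal C}$ and equal to one on $\{|t|\leq7/2,\|z\|\leq1/2\}$. Set
\[
f=\chi g_{\cal C}+(1-\chi)\tilde g,\qquad O=\{-3<t<-2,\ \|z\|<2\eps\}.
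\]
Then $f=g$ on $E$. In ${\cal C}$, we have $V=\nabla f$.

{\em Passage through ${\cal C}$.} First consider the solution starting at $(-3/4,0)$. All coordinates of $z$ except $y$ remain zero, and
\[
\dot y=-\kappa y+\psi y(a-y)+\psi_1a^2.
\]
So $y$ stays in $[0,2a]$. Consequently, $\dot t=F'(t)+O(a^3)$. For small $c_2$, this lies between $cJ$ and $CJ$ while $|t|\leq4/5$. The solution thus reaches $t=4/5$ within time $C/J$.

It has $y=0$ until $t=-1/2$, and it must reach $y=a/2$ while $\psi=1$. Otherwise, since $\kappa\leq a/4$, we would have $\dot y\geq a^2$ for a time of order $a^{-3}$, contradicting $y\leq2a$. At the point where $y=a/2$,
\[
\partial_yf\geq a^2/4-\kappa a/2\geq a^2/8.
\]

Now start anywhere in $\bar O$. For $|t|\geq3/4$, the equations are $\dot t=F'(t)$ and $\dot z=-\kappa z$. Going from $t=-2$ to $t=-1$ takes time $1/\sigma$, so the solution arrives at $t=-3/4$ with $\|z\|\leq e^{-1/\eps}$. By Gronwall's inequality, it then stays within $e^{C/J-1/\eps}=o(a^2)$ of the solution just considered, until that one reaches $t=4/5$. It therefore meets a point where $\|\nabla f\|>a^2/10$, and passes $t=3/4$ with $\|z\|\leq3a$. On arriving at $t=2$, it has $\|z\|\leq\eps$.

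{\em Return along $\Gamma$.} Differentiating $g$ gives, in $E$,
\[
V=\sigma\nabla s-\kappa z+O(\eps\|z\|)+e.
\]
Where $\|z\|=\eps$, we have $\langle z,V\rangle\leq\eps^2(-\kappa+C\eps+K\eps)<0$. So the solution remains in $\{\|z\|\leq\eps\}$. There,
\[
\dot s\geq\sigma/4-(C+2K)\eps^2>0.
\]
The solution thus follows $\Gamma$ to its last segment and enters $O$. Since $a^2$ is comparable to $(\eps\rho^{j-D})^{2/3}$, the proof is complete.
\end{proof}

\end{document}
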